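\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\lE}{\mathsf{E}}
\newcommand{\lI}{\mathsf{I}}
\newcommand{\lJ}{\mathsf{J}}
\newcommand{\lL}{\mathsf{L}}
\newcommand{\lM}{\mathsf{M}}
\newcommand{\lP}{\mathsf{P}}
\newcommand{\lZ}{\mathsf{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{The freeness problem for binary morphisms and for polynomials}
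\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether finitely many endomorphisms of the free monoid on two letters generate a free semigroup. This leads to an answer, in all but finitely many cases, to a question of Richomme recorded by Cassaigne and Nicolas. We also show that freeness is undecidable for polynomials in $\bZ[x]$ under composition, even for monomials of two fixed degrees, while it is decidable for polynomials of a single degree $d \geq 2$. Both undecidability results come from a theorem on maps $z \mapsto dz+b$ of $\bZ^2$.
\end{abstract}

\maketitle

\section{Introduction}

A classical algorithm of Sardinas and Patterson \cite{SP} decides whether finitely many words satisfy a nontrivial relation under concatenation. The same question makes sense in any semigroup. Elements $f_1, \dots, f_k$ of a semigroup are said to be \emph{free} if distinct nonempty words in the $f_i$ represent distinct elements, and the \emph{freeness problem} asks for an algorithm that decides whether given elements are free.

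Klarner, Birget, and Satterfield \cite{KBS} (see also \cite{BT}) showed that there is no such algorithm for $3 \times 3$ matrices over $\bN$, and Cassaigne, Harju, and Karhum\"aki \cite{CHK} showed that the matrices may be taken upper triangular. Less is known about the monoid $\hom(\Sigma^*)$ of morphisms from the free monoid on a finite alphabet $\Sigma$ to itself. The first open question in the paper of Cassaigne and Nicolas \cite{CN}, which they attribute to Richomme, asks for each $\Sigma$ with $|\Sigma| \geq 2$ and each $k \geq 2$ whether freeness is decidable for $k$ elements of $\hom(\Sigma^*)$. Honkala \cite{Hon1} proved that the freeness problem is undecidable for morphisms on three letters. On one letter it is trivial, since $\hom(\Sigma^*)$ is then commutative.

We prove undecidability in the remaining case of two letters, and we answer Richomme's question for all but finitely many pairs $(|\Sigma|, k)$. In the next three theorems, $k_0 \geq 2$ and $N \geq 3$ are certain absolute constants.

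\begin{thm}\label{morphisms}
Let $\Sigma$ be a finite alphabet and let $k \geq 2$. If
\[ \lfloor |\Sigma|/2 \rfloor \, (k-1) + 1 \geq k_0, \]
then no algorithm decides whether $k$ given elements of $\hom(\Sigma^*)$ are free. In particular, the freeness problem is undecidable for morphisms on two letters.
\end{thm}

The same method applies to polynomials in one variable under composition.

\begin{thm}\label{polynomials}
Let $k \geq k_0$. No algorithm decides whether $k$ given polynomials in $\bZ[x]$ of degree at least $2$ are free under composition. This remains true for monomials of the form $2^{b'} 3^{b''} x^d$, and when $k = k_0$ one may also require that $d \in \{N, 2N\}$.
\end{thm}

We deduce both theorems from a result about affine maps. Klarner \cite{Kla} studied the freeness of maps $z \mapsto dz+b$ of $\bZ$, in connection with problems of Erd\H{o}s on their orbits (see \cite{Lag} for the history). We show that the problem is undecidable as soon as $b$ is allowed two coordinates. Throughout, $\bN$ contains $0$.

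\begin{thm}\label{homotheties}
Let $k \geq k_0$. No algorithm decides whether $k$ given maps
\[ \bZ^2 \longrightarrow \bZ^2, \qquad z \longmapsto d z + b \qquad (d \in \bN, \ d \geq 2, \ b \in \bN^2) \]
are free. When $k = k_0$, one may also require that $d \in \{N, 2N\}$.
\end{thm}

One may equally read this as a statement about the maps $z \mapsto dz+b$ of the Gaussian integers, with $d \in \bN$. We do not settle the case $b \in \bZ$.

Two different degrees are really needed in Theorem \ref{polynomials}, and hence in Theorem \ref{homotheties}, because of the following simple result.

\begin{thm}\label{one-degree}
There is an algorithm that decides whether given polynomials in $\bQ[x]$, all of the same degree $d \geq 2$, are free under composition.
\end{thm}

Earlier work on the semigroups in these theorems has mostly produced criteria for freeness. Honkala \cite{Hon2} characterized free pairs of upper triangular morphisms, and Jiang and Zieve \cite{JZ} determined the free pairs of complex polynomials of degree at least $2$. Sufficient conditions for any number of generators were given by Klarner \cite{Kla} and by Kolpakov and Talambutsa \cite{KT} for affine maps of the line, and recently by Hindes \cite{Hin} for homotheties, monomials, and polynomials.

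The undecidability proofs in \cite{KBS, CHK} start from the Post correspondence problem and use an embedding of the direct product of two nonabelian free monoids. Geometrically, two words are written in two coordinates which are scaled at independent rates, as in the work of Dube \cite{Dube} and of Jolivet and Kari \cite{JK} on self-affine sets. No such embedding is available for Theorem \ref{homotheties}, since in the group of maps $z \mapsto dz+b$ with $d>0$ every nontrivial element has an abelian centralizer. Instead, we store a computation in the leading base $N$ digits of a number $N^{l'}/(2N)^{l}$, which by Kronecker's theorem can be prescribed at will. Kronecker's theorem was used to encode finite sequences by Hieronymi and Schulz \cite{HS}, in a different setting. Our generators force any relation to display two shifted copies of these digits and to check one against the other. When the check succeeds, we turn the resulting approximate relation into an exact one, by an argument modeled on the recurrent sets of relative positions of Moreira and Yoccoz \cite{MY}.

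The paper is arranged as follows. Section \ref{prelim} fixes notation and recalls a ping-pong lemma for contractions. Theorem \ref{homotheties} is proved in Section \ref{main-sec}. We put the halting problem in a convenient form in Section \ref{machine} and attach a family of homotheties to each input in Section \ref{generators}. Proposition \ref{is-free} shows that the family is free when the input is not halting, and Proposition \ref{not-free} produces a relation when it is. Section \ref{appl-sec} contains the proofs of Theorems \ref{morphisms} and \ref{polynomials}, and Section \ref{one-sec} contains the proof of Theorem \ref{one-degree}. Some questions are collected in Section \ref{further-sec}.

\section{Preliminaries}\label{prelim}

Let $(f_e)_{e \in \cE}$ be a finite family of maps from a set to itself. We call the elements of $\cE$ \emph{letters}, and for a word $u = e_0 \cdots e_n$ we write $f_u = f_{e_0} \circ \cdots \circ f_{e_n}$. A \emph{relation} is an equality $f_u = f_v$ with $u \neq v$. If the family is free, then no nonempty word $u$ represents the identity, since otherwise $f_{uu} = f_u$. When the $f_e$ are bijections, freeness is unaffected by conjugating all of them by one bijection, or by replacing all of them by their inverses.

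A \emph{prefix code} is a set of nonempty words none of which is a proper prefix of another. A word has at most one factorization into elements of a prefix code. Thus if $(f_e)_{e \in \cE}$ is free and $\Pi$ is a prefix code over $\cE$, then $(f_u)_{u \in \Pi}$ is free.

We identify the plane with $\bC$, and we work mostly with contractions
\[ \varphi_e(z) = r_e z + b_e, \qquad 0 < r_e \leq \rho < 1, \quad b_e \in \bC. \]
For a word $u = e_0 \cdots e_n$, put $r_u = r_{e_0} \cdots r_{e_n}$. Then
\begin{equation}\label{expand}
\varphi_u(z) = r_u z + \sum_{j=0}^n r_{e_0} \cdots r_{e_{j-1}} b_{e_j}.
\end{equation}
For an infinite word $\omega = e_0 e_1 \cdots$, we define
\[ \psi(\omega) = \lim_{n \to \infty} \varphi_{e_0 \cdots e_n}(0) = \sum_{j=0}^\infty r_{e_0} \cdots r_{e_{j-1}} b_{e_j}, \]
so that $\psi(u \omega) = \varphi_u(\psi(\omega))$. The first term of this series nearly determines the first letter of $\omega$. This is the telescoping form of the ping-pong argument that Bell, Huang, Peng, and Tucker \cite{BHPT} use for canonical heights (see also \cite{Bea}).

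\begin{lem}\label{ping}
Suppose that $|b_e| \leq (1-\rho) K$ for every letter $e$. Then for every letter $e$ and every infinite word $\omega$ we have
\[ |\psi(\omega)| \leq K \qquad \text{and} \qquad |\psi(e\omega) - b_e| \leq K \rho. \]
In particular, if $\psi(e \omega) = \psi(e' \omega')$, then $|b_e - b_{e'}| \leq 2K\rho$.
\end{lem}

\begin{proof}
The first bound follows by summing a geometric series. The second follows from the first, since $\psi(e \omega) = b_e + r_e \psi(\omega)$.
\end{proof}

\section{Proof of Theorem \ref{homotheties}}\label{main-sec}

\subsection{A machine with a circular tape}\label{machine}

Fix a one-tape Turing machine whose halting problem is undecidable. Write its configurations as sequences over a finite alphabet $\Lambda$ consisting of the tape symbols and the pairs (state, tape symbol), with all pairs that contain a halting state identified to one symbol $\dagger$. Let $0 \in \Lambda$ be the blank. The content of a cell is determined by the previous contents of that cell and its two neighbors. After shifting the tape one cell to the right at each step, we obtain a map $g: \Lambda^3 \to \Lambda$ with $g(0,0,0) = 0$ that has the following property.

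An \emph{input} is a word $w = w_1 \cdots w_m$ over $\Lambda \setminus \{0, \dagger\}$ with $m \geq 1$. Put $w_j = 0$ for all other $j \in \bZ$, and define
\[ x^0_j = w_j, \qquad x^{t+1}_j = g(x^t_{j-2}, x^t_{j-1}, x^t_j). \]
Call $w$ \emph{halting} if $x^t_j = \dagger$ for some $t$ and $j$. Then no algorithm decides whether a given input is halting.

We identify $\Lambda$ with a set of even nonnegative integers, the blank being $0$, and we let $\#$ be a positive even integer outside $\Lambda$. The integer $1$ will serve as one more symbol. Fix an integer $C$ such that all these symbols are at most $C-2$.

We now define a finite transducer. Its states are the elements of $Q = \{0,1\} \times \Lambda^2$ together with a final state $q_*$. Its initial state is $q_0 = (0,0,0)$. We call the first coordinate of an element of $Q$ its \emph{flag}. A transition is a quadruple $(q,a,o,q')$, meaning that in state $q$ the transducer reads $a$, outputs $o$, and moves to $q'$. The transitions are
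\begin{align*}
&\big((\epsilon,x,x'),\ a,\ g(x,x',a),\ (\epsilon,x',a)\big) && \text{for } (\epsilon,x,x') \in Q,\ a \in \Lambda \setminus \{\dagger\},\\
&\big((\epsilon,x,x'),\ \dagger,\ 0,\ q_*\big) && \text{for } (\epsilon,x,x') \in Q,\\
&\big((0,0,0),\ 1,\ \#,\ (1,0,0)\big),\\
&\big((1,0,0),\ \#,\ \#,\ (1,0,0)\big).
\end{align*}
Note that a transition is determined by $q$ and $a$, that every output is even, and that exactly one transition reads an odd symbol.

Let $n \geq 0$ and $s > m$. A \emph{run} on $w$ of \emph{length} $n$ and \emph{width} $s$ is a sequence of transitions $\tau_j = (q_{j-1}, a_j, o_j, q_j)$, for $1 \leq j \leq n$, starting from $q_0$ and satisfying
\begin{equation}\label{feedback}
a_j = w_j + o_{j-s} \qquad (1 \leq j \leq n).
\end{equation}
Here we set $o_0 = 1$ and $o_j = 0$ for $j<0$. Thus the transducer reads its own output after a delay of $s$ steps. If $s > n$, then the same sequence is a run of any width greater than $\max(m,n)$. The run is \emph{accepting} if $q_n = q_*$.

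\begin{lem}\label{runs}
An input $w$ is halting if and only if there is an accepting run on $w$. Every accepting run has $n > s$.
\end{lem}

\begin{proof}
Consider a run of length $n$ and width $s$. We claim that if $ts \leq n$, then $q_{ts}$ has the form $(\epsilon,0,0)$, the sequence $x^t$ vanishes outside $[1,s-1]$, and $a_{ts+j} = x^t_j$ whenever $1 \leq j < s$ and $ts + j \leq n$.

This is clear for $t=0$. Suppose that it holds for $t$ and that $(t+1)s \leq n$. No transition leaves $q_*$, so $\dagger$ is not read before time $(t+1)s$, and therefore $o_{ts+j} = x^{t+1}_j$ for $1 \leq j < s$. By \eqref{feedback}, the symbols read at times $s, 2s, 3s, \dots$ are $1, \#, \#, \dots$. Hence the existence of the transition at time $(t+1)s$ means that $x^t_{s-2} = x^t_{s-1} = 0$. It follows that $x^{t+1}$ vanishes outside $[1,s-1]$. Since $q_{(t+1)s} = (1,0,0)$, the claim for $t+1$ follows from \eqref{feedback}.

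An accepting run thus reads $\dagger$ as an entry of some $x^t$, so $w$ is halting. Since $\dagger$ does not occur in $w$, we have $t \geq 1$ and $n > s$. Conversely, suppose that $\dagger$ first occurs in $x^t$, and take $s = m+2t+3$. Then $x^0, \dots, x^t$ vanish outside $[1,s-3]$, so the transitions required by \eqref{feedback} exist up to and including the one that reads $\dagger$.
\end{proof}

\subsection{The generators}\label{generators}

Put
\[ \Delta = 100\, C\, |Q|, \qquad G = 30 \Delta. \]
From now on we identify the states in $Q$ with the integers $\Delta + jC$, for $0 \leq j < |Q|$, and we identify $q_*$ with $2\Delta$. Thus every $q \in Q$ is a multiple of $C$, and
\begin{equation}\label{state-range}
\Delta \leq q + a < \Delta + \Delta/100 \qquad (q \in Q, \ 0 \leq a < C).
\end{equation}

Let $N$ be a large multiple of $G$, and let $\rho = 1/N$. \emph{The constants implied by $O(\cdot)$ below depend only on the transducer and on the numbering of its symbols and states. They do not depend on $N$, on the input, or on any run.} We will impose finitely many lower bounds on $N$ in terms of these constants, so one value of $N$ will serve for all inputs.

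We will use the four points
\[ \zeta = -2\Delta i, \qquad \zeta' = 8 \Delta i, \qquad c_U = 4 \Delta i, \qquad c_V = 6 \Delta i \]
and the square lattice $\Gamma = (2 + i \sqrt2)\, \bZ[i]$, whose side is $\sqrt6$. For $z \in \bC$, let $[z]$ be a nearest Gaussian integer to $z$. Define finite sets
\begin{align*}
\cU &= \{ \rho G \xi : \xi \in \bZ[i], \ |\rho G \xi - c_U| \leq 3C \},\\
\cV &= \{ \rho [G \gamma] : \gamma \in \Gamma, \ |\rho [G\gamma] - c_V| \leq 3C \}.
\end{align*}
Our alphabet $\cE$ consists of nine named letters, the transitions, and the elements of $\cU$ and $\cV$. Given an input $w$, we define $\varphi_e(z) = r_e z + b_e$ by the following table, which also assigns a \emph{level} to each letter.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|r}
e & r_e & b_e & \text{level} \\ \hline
\lM & \rho & (1-\rho)\zeta' & 8 \\
\lJ & \rho & \zeta' + 1 - i\big(\rho q_0 + \sum_{j=1}^m \rho^j w_j\big) & 8 \\
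b \in \cV & \rho/2 & b & 6 \\
b \in \cU & \rho & b & 4 \\
\lA & \rho & \Delta + 4\Delta i - \rho \zeta & 4 \\
\lB & \rho & \Delta + 4\Delta i - \rho \zeta' & 4 \\
\lE & \rho & 2\Delta + 4 \Delta i & 4 \\
(q,a,o,q') & \rho & o + i(q + a - \rho q') & 1 \\
\lP & \rho & i & 0 \\
\lZ & \rho & 0 & 0 \\
\lL & \rho/2 & (1-\rho/2)\zeta & -2 \\
\lI & \rho & \zeta + 1 & -2
\end{array}
\]
Only $\varphi_\lJ$ depends on $w$. The letter $\lE$ will be used only to vary the number of generators. We have
\begin{equation}\label{denominators}
b_\lJ \in \rho^m \bZ[i], \qquad b_e \in \rho \bZ[i] \quad (e \neq \lJ).
\end{equation}
For large $N$, the table and \eqref{state-range} give
\begin{equation}\label{levels}
|b_e| \leq 9 \Delta, \qquad |\im b_e - \Delta \cdot \mathrm{level}(e)| \leq \Delta/50.
\end{equation}
So Lemma \ref{ping} applies with $K = 10 \Delta$, and in particular $\psi(e\omega) = b_e + O(\rho)$.

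\begin{lem}\label{first}
If $e \neq e'$ and $\psi(e \omega) = \psi(e' \omega')$, then $\{e,e'\} = \{\lA, \lB\}$.
\end{lem}

\begin{proof}
Distinct points of $\cU$ are at distance at least $G \rho$. Distinct points of $\cV$ are at distance at least $(\sqrt6\, G - 2) \rho \geq G\rho$. Distinct transitions have distinct values of the integer $q+a$. It then follows from the table that for large $N$, every other pair of distinct letters except $\{\lA, \lB\}$ satisfies $|b_e - b_{e'}| \geq 1/2 \geq G \rho$. Since $G > 20 \Delta$, the result follows from Lemma \ref{ping}.
\end{proof}

The map $\varphi_\lL$ fixes $\zeta$, the map $\varphi_\lM$ fixes $\zeta'$, and $\varphi_\lA(\zeta) = \varphi_\lB(\zeta')$. Hence for all $l, l' \geq 0$ and $z, z' \in \bC$ we have
\begin{equation}\label{start}
\varphi_{\lA \lL^l}(z) - \varphi_{\lB \lM^{l'}}(z') = \rho^{l'+1} \big( \mu (z - \zeta) - (z' - \zeta') \big), \qquad \text{where } \mu = \frac{N^{l'}}{(2N)^l}.
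\end{equation}

To a run $\tau_1, \dots, \tau_n$ of width $s$ we attach two words of length $n+1$, namely
\[ X = \begin{cases} \lI\, \lZ^{s-1} \lP\, \lZ^{n-s} & \text{if } s \leq n, \\ \lI\, \lZ^n & \text{if } s > n, \end{cases} \qquad\qquad Y = \lJ\, \tau_1 \cdots \tau_n. \]
We also put
\[ \lambda = \sum_{j=0}^n \rho^j o_j, \qquad (\sigma, y) = \begin{cases} (\rho^s, \ o_{n+1-s}) & \text{if } s \leq n, \\ (0, \ w_{n+1}) & \text{if } s > n. \end{cases} \]
Then $\lambda = 1 + O(\rho)$ and $0 \leq \sigma \leq \rho$, and $y$ is an even integer with $0 \leq y \leq C-2$.

\begin{lem}\label{formula}
For every run there is a real number $\delta = q_n + y + O(\rho)$ such that, for all $z \in \bC$,
\begin{align*}
\varphi_X(z) - \zeta &= (1 + i \sigma) + \rho^{n+1} z, \\
\varphi_Y(z) - \zeta' &= \lambda (1 + i\sigma) + \rho^{n+1} (z - i \delta).
\end{align*}
\end{lem}

\begin{proof}
The first formula is immediate from \eqref{expand}, as is the equality $\re (\varphi_Y(0) - \zeta') = \lambda$. In the imaginary part the states telescope, and \eqref{feedback} gives
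\begin{align*}
\im (\varphi_Y(0) - \zeta') &= -\rho q_0 - \sum_{j \geq 1} \rho^j w_j + \sum_{j=1}^n \rho^j (q_{j-1} + a_j - \rho q_j) \\
&= \sum_{j=1}^n \rho^j o_{j-s} - \rho^{n+1} q_n - \sum_{j > n} \rho^j w_j.
\end{align*}
If $s > n$, the first sum in the last line vanishes and the second is $\rho^{n+1}(y + O(\rho))$. If $s \leq n$, the second sum vanishes because $n > m$, and the first is
\[ \lambda \rho^s - \sum_{j=n+1}^{n+s} \rho^j o_{j-s} = \lambda \sigma - \rho^{n+1} (y + O(\rho)). \qedhere \]
\end{proof}

\subsection{Inputs that do not halt}

\begin{prop}\label{is-free}
If $w$ is not halting, then $(\varphi_e)_{e \in \cE}$ is free.
\end{prop}

\begin{proof}
Suppose that $\varphi_u = \varphi_v$ with $u \neq v$, and cancel the longest common prefix. Neither word becomes empty, since a nonempty word has ratio less than $1$. So we may assume that $u$ and $v$ begin with different letters. Let $\lA^\infty$ be the infinite word $\lA \lA \cdots$. Then $\psi(u \lA^\infty) = \psi(v \lA^\infty)$. By Lemma \ref{first}, after interchanging $u$ and $v$ if necessary, we can write
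\[ u \lA^\infty = \lA \lL^l \omega, \qquad v \lA^\infty = \lB \lM^{l'} \omega', \]
where $\omega$ does not begin with $\lL$ and $\omega'$ does not begin with $\lM$. Put $p = \psi(\omega) - \zeta$ and $p' = \psi(\omega') - \zeta'$. By \eqref{start}, we have
\begin{equation}\label{ray}
p' = \mu p
\end{equation}
for a real number $\mu > 0$.

If $\omega$ begins with $\lI$, then $p = 1 + O(\rho)$. Otherwise its first letter has level at least $0$, so $\im p \geq \Delta \geq |p|/20$. Likewise, if $\omega'$ begins with $\lJ$, then $p' = 1 + O(\rho)$, and otherwise $\im p' \leq -\Delta \leq -|p'|/20$. For large $N$, the only combination compatible with \eqref{ray} is that $\omega$ begins with $\lI$ and $\omega'$ begins with $\lJ$. It follows that $\mu = 1 + O(\rho)$.

We will show that for every $n \geq 0$ there is a run on $w$ of length $n$ whose words $X$ and $Y$ are prefixes of $\omega$ and $\omega'$, respectively. This is a contradiction, because $\omega$ contains the letter $\lA$ and the words $X$ do not. We have just proved the case $n=0$.

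Suppose that we have such a run of length $n$ and width $s$. Since $w$ is not halting, Lemma \ref{runs} shows that $q_n \in Q$. Let $e$ be the letter that follows $X$ in $\omega$, and let $e'$ be the letter that follows $Y$ in $\omega'$. Then $\psi(\omega) = \varphi_X(z)$ and $\psi(\omega') = \varphi_Y(z')$, with $z = b_e + O(\rho)$ and $z' = b_{e'} + O(\rho)$. The real linear form $\im - \sigma \re$ vanishes at $1 + i \sigma$. Applying it to \eqref{ray} and using Lemma \ref{formula}, we obtain
\[ \im z' - \delta - \sigma \re z' = \mu (\im z - \sigma \re z), \]
and therefore
\begin{equation}\label{digit}
\im b_{e'} - \im b_e = q_n + y + O(\rho).
\end{equation}

By \eqref{state-range}, \eqref{levels}, and \eqref{digit}, the level of $e'$ exceeds that of $e$ by exactly $1$. The levels are $-2, 0, 1, 4, 6, 8$. So $e$ is $\lZ$ or $\lP$, and $e'$ is a transition $(q,a,o,q')$. Put $\epsilon = \im b_e \in \{0,1\}$. Now \eqref{digit} says that the integers $q + a$ and $q_n + y + \epsilon$ differ by $O(\rho)$, so they are equal when $N$ is large. Both $q$ and $q_n$ are multiples of $C$, while $a$ and $y + \epsilon$ lie in $[0,C)$. Hence
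\[ q = q_n, \qquad a = y + \epsilon. \]

\noindent {\bf Case I. $e = \lZ$.} If $s \leq n$, then $a = o_{n+1-s}$ and $w_{n+1} = 0$. If $s > n$, then $a = w_{n+1}$, and we may enlarge $s$ so that $s > n+1$. Either way, $a = w_{n+1} + o_{n+1-s}$.

\noindent {\bf Case II. $e = \lP$.} Then $a$ is odd, so $a = 1$, $y = 0$, and $q_n$ has flag $0$. If we had $s \leq n$, then the run would have read $1$ at time $s$, and $q_n$ would have flag $1$. Thus $s > n$. Then $w_{n+1} = y = 0$, which means that $n+1 > m$. So we may take $s = n+1$, and again $a = w_{n+1} + o_{n+1-s}$.

In both cases, $\tau_1, \dots, \tau_n, e'$ is a run of length $n+1$ whose words are $Xe$ and $Ye'$. This completes the induction.
\end{proof}

\subsection{Inputs that halt}

We begin with a lemma which says that dilates of $\bZ[i]$ and $\Gamma$ nearly meet everywhere, uniformly in the two scales.

\begin{lem}\label{lattices}
For every $\eta \in (0,1)$ there is an $R > 0$ with the following property. For all $\alpha, \beta > 0$ and all $z, z', c \in \bC$, there are $\xi \in \bZ[i]$ and $\gamma \in \Gamma$ such that
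\[ |(z + \alpha \xi) - (z' + \beta \gamma)| \leq \eta \max(\alpha, \beta), \qquad |z + \alpha \xi - c| \leq R \max(\alpha, \beta). \]
\end{lem}

\begin{proof}
Every point of $\bC$ is within distance $1$ of $\bZ[i]$ and within distance $2$ of $\Gamma$. Put $t = \beta/\alpha$. If $t \geq 1/\eta$, choose $z' + \beta\gamma$ within $2 \beta$ of $c$, and then choose $z + \alpha \xi$ within $\alpha$ of that point. If $t \leq \eta/2$, choose $z + \alpha \xi$ within $\alpha$ of $c$, and then choose $z' + \beta \gamma$ within $2\beta$ of that point. In these two cases $R = 3$ suffices.

For the remaining case, we first show that $\bZ[i] + t \Gamma$ is dense in $\bC$ for every $t > 0$. If not, then some character $x \mapsto \exp(2\pi i \re(\nu x))$ with $\nu \neq 0$ is trivial on this group. Then both $\nu$ and $\nu t (2 + i\sqrt2)$ lie in $\bZ[i]$, so $t(2 + i \sqrt2) \in \bQ(i)$. This is impossible, because the ratio of its real and imaginary parts is irrational.

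Since $\bC/\bZ[i]$ is compact, for each $t$ there is a finite set $F \subset \Gamma$ such that every point of $\bC$ is within $\eta/2$ of $\bZ[i] + tF$. The same set works for nearby values of $t$, with $\eta$ in place of $\eta/2$. By compactness, there is one finite set $F \subset \Gamma$ such that every point is within $\eta$ of $\bZ[i] + tF$ for all $t \in [\eta/2, 1/\eta]$. Now choose $\gamma_0 \in \Gamma$ with $|z' + \beta \gamma_0 - c| \leq 2 \beta$. Then choose $\gamma_1 \in F$ and $\xi \in \bZ[i]$ with
\[ \left| t \gamma_1 - \xi - \frac{z - z' - \beta \gamma_0}{\alpha} \right| \leq \eta. \]
The conclusion holds with $\gamma = \gamma_0 + \gamma_1$ and $R = 3 + \max_{x \in F} |x|$.
\end{proof}

We apply Lemma \ref{lattices} only with $\eta = 1/(3G)$, so $R = O(1)$. Let us say that a pair of words $(u,v)$ is \emph{aligned} if
\[ |\varphi_u(c_U) - \varphi_v(c_V)| \leq 2C \max(r_u, r_v). \]
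The \emph{center} of an aligned pair is the point $c = \varphi_u(c_U)$ if $r_u \leq r_v$, and the point $c = \varphi_v(c_V)$ otherwise. In both cases
\begin{equation}\label{center}
|\varphi_u^{-1}(c) - c_U| \leq 2C, \qquad |\varphi_v^{-1}(c) - c_V| \leq 2C.
\end{equation}

\begin{lem}\label{steps}
Let $(u,v)$ be an aligned pair.
\begin{enumerate}
\item[(i)] If $N^{-1/2} < r_u/r_v \leq N^{1/2}$, then $(ue, ve')$ is aligned for some $e \in \cU$ and $e' \in \cV$.
\item[(ii)] If $N^{1/2} < r_u/r_v \leq 2N^{1/2}$, then $(ue, v)$ is aligned for some $e \in \cU$.
\item[(iii)] If $r_u/r_v = 1/2$ and $\varphi_v(0) - \varphi_u(0) \in r_u \bZ[i]$, then $\varphi_{ue} = \varphi_{ve'}$ for some $e \in \cU$ and $e' \in \cV$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be the center of $(u,v)$, and let $r = \max(r_u, r_v)$.

(i) Apply Lemma \ref{lattices} with
\[ \alpha = \rho G r_u, \qquad \beta = \rho G r_v, \qquad z = \varphi_u(\rho c_U), \qquad z' = \varphi_v(\rho c_V/2). \]
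With the resulting $\xi$ and $\gamma$, put $b = \rho G \xi$ and $b' = \rho [G \gamma]$. Then $\varphi_u(\rho c_U + b) = z + \alpha \xi$, and $\varphi_v(\rho c_V/2 + b')$ is within $\rho r_v$ of $z' + \beta \gamma$. Hence
\begin{equation}\label{new-aligned}
|\varphi_u(\rho c_U + b) - \varphi_v(\rho c_V/2 + b')| \leq \tfrac43 \rho r \leq 2C \max(\rho r_u, \rho r_v/2).
\end{equation}
Both of these points are within $O(\rho r)$ of $c$, and $\rho r \leq \rho^{1/2} \min(r_u, r_v)$. So \eqref{center} shows that $|b - c_U|$ and $|b' - c_V|$ are at most $2C + O(\rho^{1/2})$. For large $N$ we therefore have $b \in \cU$ and $b' \in \cV$, and \eqref{new-aligned} says that these letters give an aligned pair.

(ii) Here $c = \varphi_v(c_V)$. Choose $b \in \rho G\, \bZ[i]$ with $|\rho c_U + b - \varphi_u^{-1}(c)| \leq \rho G$. For large $N$ we have $b \in \cU$ by \eqref{center}, and
\[ |\varphi_u(\rho c_U + b) - \varphi_v(c_V)| \leq \rho G r_u \leq 2 G \rho^{1/2} r_v \leq 2C r_v. \]

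(iii) Here $c = \varphi_u(c_U)$. Lemma \ref{lattices}, with $\alpha = \beta = 1$ and $z = z' = 0$, gives $\xi \in \bZ[i]$ and $\gamma \in \Gamma$ with
\[ |\xi - \gamma| \leq \frac{1}{3G}, \qquad \left| \xi - \frac{\varphi_v^{-1}(c)}{\rho G} \right| \leq R. \]
Then $[G \gamma] = G \xi$. The point $b' = \rho G \xi$ equals $\varphi_v^{-1}(c) + O(\rho)$, so it lies in $\cV$ by \eqref{center}. Put
\[ b = \varphi_u^{-1}(\varphi_v(b')) = \frac{\varphi_v(0) - \varphi_u(0)}{r_u} + 2b'. \]
Since $G$ divides $N$, we have $\bZ[i] \subseteq \rho G\, \bZ[i]$, and so $b \in \rho G\, \bZ[i]$. Moreover $b = \varphi_u^{-1}(c) + O(\rho) = c_U + O(\rho)$. Thus $b \in \cU$. Taking $e = b$ and $e' = b'$, we see that $\varphi_{ue}$ and $\varphi_{ve'}$ agree at $0$ and have the same ratio $\rho r_u = \rho r_v/2$. Hence they are equal.
\end{proof}

\begin{prop}\label{not-free}
If $w$ is halting, then the maps $\varphi_e$ with $e \neq \lE$ satisfy a relation.
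\end{prop}

\begin{proof}
By Lemma \ref{runs}, there is an accepting run on $w$, and its length $n$ exceeds $m$. Let $X$, $Y$, $\lambda$, $y$, and $\delta$ be attached to this run. Since $q_n = 2 \Delta$ and $c_V - c_U = 2 \Delta i$, Lemma \ref{formula} gives
\begin{equation}\label{near}
\lambda (\varphi_X(c_U) - \zeta) - (\varphi_Y(c_V) - \zeta') = \rho^{n+1} (\lambda c_U - c_V + i \delta) = \rho^{n+1}(iy + O(\rho)).
\end{equation}
For large $N$, this has absolute value less than $C \rho^{n+1}$.

The integer $N$ is divisible by $3$, so $\log 2N / \log N$ is irrational. By Kronecker's theorem, the numbers $\mu = N^{l'}/(2N)^l$ with $l, l' \geq 1$ are dense in $(0, \infty)$. Choose one so close to $\lambda$ that $1/2 < \mu < 2$ and that the left side of \eqref{near}, with $\mu$ in place of $\lambda$, still has absolute value less than $C \rho^{n+1}$. Put
\[ u_0 = \lA \lL^l X, \qquad v_0 = \lB \lM^{l'} Y. \]
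Then $r_{v_0} = \rho^{l'+n+2}$ and $r_{u_0}/r_{v_0} = \mu = 2^{-l} N^{l'-l}$. By \eqref{start}, the pair $(u_0, v_0)$ is aligned.

Given an aligned pair $(u,v)$ with $r_u/r_v \in (N^{-1/2}, N^{1/2}]$, extend it by Lemma \ref{steps}(i). This doubles $r_u/r_v$. If the quotient now exceeds $N^{1/2}$, extend the pair again by Lemma \ref{steps}(ii), which divides the quotient by $N$. The result is an aligned pair whose quotient again lies in $(N^{-1/2}, N^{1/2}]$. Perform this operation $l-1$ times, starting from $(u_0, v_0)$. We reach an aligned pair $(u,v)$ with
\[ r_u/r_v = N^j/2 \in (N^{-1/2}, N^{1/2}] \]
for some $j \in \bZ$. Since $N > 4$, we must have $j=0$.

If $x$ is a proper prefix of $u$ or of $v$, then $r_x/r_u$ is an integer multiple of $N$; for prefixes of $v$ we use here that $r_v = 2 r_u$. The letter $\lJ$ does not occur in $u$. It occurs once in $v$, where it is followed by at least $n > m$ letters, so for the prefix $x = \lB \lM^{l'}$ that precedes it, $r_x/r_u$ is a multiple of $N^m$. By \eqref{expand} and \eqref{denominators}, both $\varphi_u(0)$ and $\varphi_v(0)$ lie in $r_u \bZ[i]$. Lemma \ref{steps}(iii) now gives $\varphi_{ue} = \varphi_{ve'}$. The words $ue$ and $ve'$ begin with different letters, and neither contains $\lE$.
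\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{homotheties}]
Fix a multiple $N$ of $G$ that is large enough for all of the above, and let $k_0 = |\cE| - 1$. Neither number depends on the input. For $k \geq k_0$, the set
\[ \Pi = (\cE \setminus \{\lE\}) \cup \{ \lE\, \lZ^j \lP : 0 \leq j < k - k_0 \} \]
is a prefix code with $k$ elements. The maps $\varphi_u$ with $u \in \Pi$ are distinct, as one sees from the table and from their ratios. By Propositions \ref{is-free} and \ref{not-free}, they are free if and only if $w$ is not halting.

For $u \in \Pi$, put
\[ f_u(z) = N^m \varphi_u^{-1}(N^{-m} z) = r_u^{-1} \big(z - N^m \varphi_u(0)\big). \]
By \eqref{expand} and \eqref{denominators}, this map has the form $z \mapsto dz+b$ with an integer $d \geq 2$ and with $b \in \bZ[i] = \bZ^2$. When $k = k_0$, every $d$ is $N$ or $2N$. Conjugating by the translation by $(t,t)$ replaces $b$ by $b + (d-1)(t,t)$, which lies in $\bN^2$ for all $u \in \Pi$ when $t$ is a large enough integer. The resulting $k$ maps can be computed from $w$, and they are free if and only if $w$ is not halting. Since no algorithm decides whether $w$ is halting, the theorem follows.
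\end{proof}

\begin{remark}
When $w$ is halting, the semigroup just constructed is not isomorphic to any free semigroup. Indeed, the generators with $d \in \{N, 2N\}$ are not products of two elements of the semigroup, because $2N < N^2$. They would therefore belong to any free basis, yet they satisfy a relation. So it is also undecidable whether given maps of this kind generate an abstractly free semigroup.
\end{remark}

\section{Proofs of Theorems \ref{morphisms} and \ref{polynomials}}\label{appl-sec}

The maps in Theorem \ref{homotheties} form a semigroup $\mathcal{H}$. If we write $z \mapsto dz+b$ as $(d,b)$, then its law is
\begin{equation}\label{law}
(d_1, b_1) \circ (d_2, b_2) = (d_1 d_2, \ b_1 + d_1 b_2).
\end{equation}
Both theorems follow by embedding $\mathcal{H}$ in the semigroup concerned. The correspondence between homotheties and monomials is also used in \cite{Hin}.

\begin{proof}[Proof of Theorem \ref{polynomials}]
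We have $(c_1 x^{d_1}) \circ (c_2 x^{d_2}) = c_1 c_2^{d_1} x^{d_1 d_2}$. Comparing with \eqref{law}, we see that
\[ (d, (b', b'')) \longmapsto 2^{b'} 3^{b''} x^d \]
is a computable injective homomorphism from $\mathcal{H}$ to $\bZ[x]$ under composition. Now apply Theorem \ref{homotheties}.
\end{proof}

In the next proof we trade generators for letters, much as Cassaigne and Nicolas \cite[Section 8]{CN} trade generators for dimension in the case of matrices.

\begin{proof}[Proof of Theorem \ref{morphisms}]
To $(d, (b', b'')) \in \mathcal{H}$ we attach the morphism of $\{\mathtt{a}, \mathtt{b}\}^*$ given by
\begin{equation}\label{binary}
\mathtt{a} \longmapsto \mathtt{a}^d, \qquad \mathtt{b} \longmapsto \mathtt{a}^{b'}\, \mathtt{b}\, \mathtt{a}^{b''}.
\end{equation}
By \eqref{law}, this is an injective homomorphism. So by Theorem \ref{homotheties}, for every $k' \geq k_0$ it is undecidable whether $k'$ morphisms of the form \eqref{binary} are free.

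Now let $n = \lfloor |\Sigma|/2 \rfloor$ and $k' = n(k-1)+1 \geq k_0$. We may assume that $|\Sigma| = 2n$, since an extra letter can be fixed by all the morphisms. We regard $\Sigma$ as the union of $n$ copies of $\{\mathtt{a}, \mathtt{b}\}$, numbered $0, \dots, n-1$. Over the digits $0, \dots, k-1$, consider the prefix code
\[ \Pi = \{ 0^j c : 0 \leq j < n, \ 1 \leq c < k \} \cup \{ 0^n \}, \]
which has $k'$ elements. Given morphisms $(f_p)_{p \in \Pi}$ of the form \eqref{binary}, we define $\theta_0, \dots, \theta_{k-1} \in \hom(\Sigma^*)$ as follows. If $0^j c \in \Pi$, then $\theta_c$ sends copy $j$ of a letter $x$ to copy $0$ of the word $f_{0^j c}(x)$. Otherwise $c = 0$ and $j < n-1$, and $\theta_c$ sends copy $j$ of $x$ to copy $j+1$ of $x$. It suffices to show that the $\theta_c$ are free if and only if the $f_p$ are free.

Every word $c_1 \cdots c_l$ in the digits can be written uniquely as $p_1 \cdots p_t 0^j$, with $p_1, \dots, p_t \in \Pi$ and $0 \leq j < n$. The morphism $\theta_{c_l} \circ \cdots \circ \theta_{c_1}$ sends copy $0$ of $x$ to copy $j$ of the nonempty word $f_{p_t} \circ \cdots \circ f_{p_1}(x)$. It therefore determines both $j$ and $f_{p_t} \circ \cdots \circ f_{p_1}$. If the $f_p$ are free, then it determines $c_1 \cdots c_l$, so the $\theta_c$ are free.

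Conversely, suppose that $f_{p_t} \circ \cdots \circ f_{p_1} = f_{p'_{t'}} \circ \cdots \circ f_{p'_1}$ is a relation. The morphism $\theta_1$ sends every letter of $\Sigma$ to a word in copy $0$. Hence the distinct words $1 p_1 \cdots p_t$ and $1 p'_1 \cdots p'_{t'}$ give rise to the same morphism, and the $\theta_c$ are not free.
\end{proof}

\section{Proof of Theorem \ref{one-degree}}\label{one-sec}

We use the following fact, due to Levi \cite{Levi}. If $p \circ q = p' \circ q'$ for nonconstant polynomials in $\bQ[x]$ with $\deg q = \deg q'$, then there is a polynomial $\ell \in \bQ[x]$ of degree $1$ such that $q' = \ell \circ q$ and $p = p' \circ \ell$. We write $h$ for the logarithmic Weil height on $\bQ$.

\begin{proof}[Proof of Theorem \ref{one-degree}]
Let $f_1, \dots, f_k \in \bQ[x]$ have degree $d \geq 2$. Let $H$ be the largest height of their leading coefficients, and let $B \subset \bQ$ be the set of their barycenters. Here the \emph{barycenter} of a polynomial is the mean of its roots, counted with multiplicity. Let $\mathcal{L}$ be the set of polynomials $\ell(x) = \alpha x + \beta \in \bQ[x]$ with $\alpha \neq 0$, $h(\alpha) \leq 2H$, and $\ell(B) \cap B \neq \emptyset$. This set is finite and computable, and it contains the identity. Form a directed graph on $\mathcal{L}$ with an edge from $\ell$ to $\ell'$, labeled $(e,e')$, whenever
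\[ \ell \circ f_e = f_{e'} \circ \ell'. \]
We claim that the $f_e$ satisfy a relation if and only if some closed path through the identity has a label $(e,e')$ with $e \neq e'$. This condition can be checked, so the claim proves the theorem.

The labels of a closed path based at the identity spell two words $u$ and $v$ with $f_u = f_v$, which gives one direction. Conversely, let $f_u = f_v$ be a relation. Comparing degrees shows that $u$ and $v$ have the same length $n$. For $0 \leq j \leq n$, write $u = u'u''$ and $v = v'v''$, where $u'$ and $v'$ have length $j$. By Levi's result, there is a linear polynomial $\ell_j$ with
\[ f_{v''} = \ell_j \circ f_{u''}, \qquad f_{u'} = f_{v'} \circ \ell_j. \]
Nonconstant polynomials can be cancelled on the right. So the first equation shows that $\ell_0$ and $\ell_n$ are the identity, and that $\ell_{j-1} \circ f_e = f_{e'} \circ \ell_j$, where $e$ and $e'$ are the $j$th letters of $u$ and $v$.

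It remains to show that $\ell_j \in \mathcal{L}$ for $j \geq 1$. The leading coefficients of $f_{u'}$ and $f_{v'}$ have height at most $H(1 + d + \cdots + d^{j-1}) \leq H d^j$. By the second equation, their quotient is $\alpha^{d^j}$, where $\alpha$ is the leading coefficient of $\ell_j$. Hence $h(\alpha) \leq 2H$. The second equation also shows that $\ell_j$ sends the barycenter of $f_{u'}$ to that of $f_{v'}$. Finally, since $d \geq 2$, for any nonconstant polynomial $p$ the two highest coefficients of $p \circ f_e$ are proportional to those of the product of $\deg p$ copies of $f_e$. So $p \circ f_e$ has the same barycenter as $f_e$, and the barycenters of $f_{u'}$ and $f_{v'}$ lie in $B$.
\end{proof}

\section{Further directions}\label{further-sec}

We end with some questions that our arguments leave open. The first is the one-dimensional problem studied by Klarner.

\begin{quest}
Is freeness decidable for maps $z \mapsto dz+b$ of $\bZ$ with $d \geq 2$?
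\end{quest}

Our proof uses the second coordinate in an essential way. Of the two real equations in \eqref{ray}, one only determines $\mu$, and the other checks the computation. On the line, nothing would remain to do the checking.

The constant $k_0$ that we obtain is very large, since $\cU$ and $\cV$ each have on the order of $N^2$ elements, and we have not tried to estimate it. Theorem \ref{morphisms} leaves finitely many cases of Richomme's question, the smallest of which is also discussed in \cite{CN}.

\begin{quest}
Is freeness decidable for two morphisms on two letters? What is the least $k$ for which it is undecidable for $k$ morphisms on two letters, or for $k$ polynomials in $\bZ[x]$?
\end{quest}

Finally, the morphisms \eqref{binary} are far from being primitive, as the letter $\mathtt{b}$ never occurs in an image of $\mathtt{a}$.

\begin{quest}
Is freeness decidable for morphisms on two letters such that both letters occur in the image of each letter?
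\end{quest}

\end{document}
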